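# The radical and the simple modules of the plactic algebra in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Jacobson radical of the plactic algebra is nilpotent, in every finite rank and over every field, and that the algebra has finitely many minimal primes. We also classify its simple modules. Over an algebraically closed field they correspond to words without repeated letters, with a nonzero scalar attached to each maximal decreasing run. Earlier results on these problems reached rank four.

## 1. Introduction

The plactic monoid $M=M_n$ is generated by $[n]=\{1,\dots,n\}$ subject to the Knuth relations
$$bca=bac\quad(a<b\le c),\qquad cab=acb\quad(a\le b<c).$$
Let $K$ be a field and $A=K[M]$. The problem of determining the Jacobson radical $J(A)$ and the irreducible representations of $A$ has been attacked one rank at a time.

- Cedó and Okniński [CO1] proved that $A$ is semiprimitive for $n\le3$ and is not semiprime for $n\ge4$.
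- Kubat and Okniński [KO1] showed that there are two minimal primes for $n=3$. They classified the irreducible representations in that rank over uncountable algebraically closed fields.
- Cedó, Kubat and Okniński [CKO] treated $n=4$. They constructed families of simple modules, proved that $J(A)$ is nilpotent, and described the congruence that $J(A)$ induces on $M$.

For the related Chinese algebra these problems are solved in all ranks [JO, CO2, KO2]. For the plactic algebra they have, to my knowledge, remained open for every $n\ge5$.

To each permutation of $[n]$ we attach a *diagram* $D$, whose *blocks* are the maximal decreasing runs of the permutation (§3). Let $\Lambda_D$ be the Laurent polynomial ring over $K$ with one variable for each block. In §4 we construct a prime ideal $P_D$ of $A$, and a module $W(D,\mathfrak m)$ for each maximal ideal $\mathfrak m$ of $\Lambda_D$. The following hold for all $n$ and $K$.

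**Theorem A.** The radical $J(A)$ is nilpotent and equals $\bigcap_D P_D$. Every minimal prime of $A$ is one of the $P_D$, so there are at most $n!$ minimal primes. Each $A/P_D$ is semiprimitive.

**Theorem B.** The modules $W(D,\mathfrak m)$ are simple and pairwise non-isomorphic. They are exactly the simple right $A$-modules on which no letter acts as zero.

Setting some letters equal to zero gives the plactic algebra on the remaining letters. Thus Theorem B classifies all simple right modules, and for algebraically closed $K$ it gives the parametrization in the abstract. Left modules are obtained through the anti-automorphism that reverses words and sends $i$ to $n+1-i$.

**Theorem C.** For $u,v\in M$, we have $u-v\in J(A)$ if and only if $u$ and $v$ have the same weight and $\varphi_\theta(u)=\varphi_\theta(v)$ for every arc $\theta$. These statistics are defined in §§2–3.

**Method.** Johnson and Malheiro [JM] identify the grammic monoid, defined by the action of words on bottom rows of tableaux, with the monoid of tropical matrices of longest weakly increasing subsequences from [CKKMO, Iz]. Their idea has two parts. The action is max-plus linear in these statistics. Conversely, the statistics can be read back from the action by padding with a suitable buffer.

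We apply both parts to a larger family of statistics, taken from the faithful representation of Johnson and Kambites [JK]. Max-plus linearity produces a finite chain of ideals whose factors embed in algebras of Rees matrix semigroups. Padding identifies the simple modules of the factors, in the manner of Munn's theory for finite semigroups. Theorem C says that the image of $M$ in $A/J(A)$ is the grammic monoid with increasing subsequences replaced by arbitrary zigzags.

**Notation.** Let $\mathbb N=\{0,1,\dots\}$. The weight $\operatorname{wt}u\in\mathbb N^n$ counts the occurrences of each letter in $u$, and it grades $A$. We write $f=\sum_u f_u u$ for $f\in A$. Inequalities between vectors, or between a vector and a number, are entrywise.

## 2. Tropical coordinates

Give $\mathbb Z^2$ the product order. The cell $z=(i,j)$ has *content* $c(z)=j-i$. A *shape* is a finite order-convex set of cells with contents in $[n-1]$, taken up to translation by multiples of $(1,1)$. An *ideal* of a shape is a down-set, and a *filter* is an up-set. Both are again shapes.

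For $\lambda\in\mathbb Z^n$ put $\alpha_c(\lambda)=\lambda_c-\lambda_{c+1}$ and $\alpha_\theta=\sum_{z\in\theta}\alpha_{c(z)}$. We apply these forms to words through their weights. A *filling* of a shape $\theta$ on a word $u=u_1\cdots u_l$ is a weakly order-preserving map $T:\theta\to\{0,\dots,l\}$. Define
$$\varphi_\theta(u)=\max_T\sum_{z\in\theta}\alpha_{c(z)}(u_1\cdots u_{T(z)}),\qquad \varepsilon_\theta(u)=\varphi_\theta(u)-\alpha_\theta(u).$$
Both functions are additive over the connected components of $\theta$. Let $\Theta$ be the set of nonempty connected shapes.

**Proposition 2.1.** The set $\Theta$ is finite. Each $\varphi_\theta$ is well defined on $M$. An element of $M$ is determined by its weight and the values $\varphi_\theta$, $\theta\in\Theta$.

*Proof.* Order the $k$-subsets of $[n]$ by comparing their increasing listings entrywise. For $k$-subsets $S\le S'$, let $\rho_{S,S'}(u)$ be the maximum of $\#\{i:u_i\in S_i\}$ over chains $S\le S_1\le\dots\le S_l\le S'$. Johnson and Kambites [JK, §2] prove that two words are equal in $M$ if and only if all these numbers agree, for all $k$.

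The poset of $k$-subsets is isomorphic to the poset of ideals of the rectangle $[1,k]\times[k+1,n]$. The empty ideal corresponds to $[k]$, and adding a cell of content $c$ replaces $c$ by $c+1$. Let $\theta$ be the difference of the ideals of $S'$ and $S$. Chains as above correspond to fillings of $\theta$: the set $S_i$ comes from $S$ by adding the cells with $T(z)<i$. Counting the indices with $u_i\in S_i$ gives
$$\rho_{S,S'}(u)=\sum_{j\in S'}(\operatorname{wt}u)_j+\varphi_\theta(u).$$

It remains to see that every connected shape fits in such a rectangle. It is a connected skew diagram, so it contains the corners $(i_{\max},j_{\min})$ and $(i_{\min},j_{\max})$ of its bounding box. Both have content in $[n-1]$. Translate so that $i_{\min}=1$, and take $k=i_{\max}$. ∎

Splitting a filling at the junction of $u$ and $v$ gives the max-plus product rule
$$\varphi_\theta(uv)=\alpha_\theta(u)+\max_{I\text{ ideal of }\theta}\bigl(\varepsilon_I(u)+\varphi_{\theta\setminus I}(v)\bigr).\tag{1}$$
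For an ideal $I$ with complement $F$, restricting and extending fillings gives
$$\varphi_\theta\le\varphi_I+\varphi_F,\qquad \varepsilon_\theta\le\varepsilon_I+\varepsilon_F,\qquad 0\le\varphi_F\le\varphi_\theta,\qquad 0\le\varepsilon_I\le\varepsilon_\theta.\tag{2}$$
Consequently
$$\max\bigl(\varphi_\theta(u),\ \alpha_\theta(u)+\varphi_\theta(v)\bigr)\le\varphi_\theta(uv)\le\varphi_\theta(u)+\varphi_\theta(v).\tag{3}$$

Define two vectors, both indexed by the nonempty proper ideals $I$ of $\theta$:
$$L_\theta(u)=(\varphi_{\theta\setminus I}(u))_I,\qquad R_\theta(u)=(\varepsilon_I(u))_I.$$
For an integer $k$, rule (1) says that
$$\varphi_\theta(uv)\le\alpha_\theta(u)+k\iff \varepsilon_\theta(u)\le k,\quad \varphi_\theta(v)\le k,\quad R_\theta(u)+L_\theta(v)\le k.\tag{4}$$
It also shows that $R_\theta(uv)$ depends only on $R_\theta(u)$ and $v$. We write $R_\theta(uv)=R_\theta(u)*v$. This is our version of the action on bottom rows. Likewise we write $L_\theta(uv)=u*L_\theta(v)$.

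For $D\subseteq\Theta$, we let $\alpha_D,\varphi_D,\varepsilon_D,L_D,R_D$ denote the corresponding tuples indexed by $\theta\in D$. Inequalities between such tuples are read separately for each $\theta$.

**Lemma 2.2.** Suppose $R_\theta(u)+L_\theta(v)\le k$.

(a) If $\varepsilon_\theta(u)\le k<\varphi_\theta(v)$, then $R_\theta(uv)=R_\theta(v)$.

(b) If $\varphi_\theta(v)\le k<\varepsilon_\theta(u)$, then $L_\theta(uv)=L_\theta(u)$.

*Proof.* (a) By (1), some optimal filling $T$ of $\theta$ on $uv$ has all values at least $|u|$. Let $T'$ be an optimal filling of an ideal $I$ on $uv$. Then $\max(T,T')$ is a filling of $I$. The map equal to $\min(T,T')$ on $I$ and to $T$ elsewhere is a filling of $\theta$.

The two new fillings have the same total value as $T$ and $T'$, so both are optimal. The first has all values at least $|u|$. Hence $\varphi_I(uv)=\alpha_I(u)+\varphi_I(v)$, that is, $\varepsilon_I(uv)=\varepsilon_I(v)$.

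For (b), use filters and exchange $\min$ with $\max$. ∎

For $U\subseteq[n]$, the *column* $c_U$ is the decreasing word on $U$. We use two standard consequences of Schensted insertion. A column commutes with each of its letters, so columns on nested sets commute. Also, if $c_U=a_1\cdots a_r$, then $c_U^k=a_1^k\cdots a_r^k$ in $M$, since these are the column and row readings of one tableau.

**Lemma 2.3.** We have $\varphi_\theta(c_U)=\max_F\alpha_F(c_U)$ and $\varepsilon_\theta(c_U)=\max_I(-\alpha_I(c_U))$, over all filters $F$ and ideals $I$ of $\theta$.

*Proof.* The two statements are equivalent. Put $h=\max_F\alpha_F(c_U)$. Fillings with values in $\{0,|U|\}$ give $\varphi_\theta(c_U)\ge h$.

Scaling a filling by $k$ on the word $a_1^k\cdots a_r^k$ gives $k\varphi_\theta(c_U)\le\varphi_\theta(c_U^k)$. On the word $c_U\cdots c_U$, round the values of an optimal filling down to multiples of $|U|$. Each summand changes by at most one, and the new value is a sum of $k$ terms $\alpha_F(c_U)$. So $\varphi_\theta(c_U^k)\le kh+|\theta|$. Let $k\to\infty$. ∎

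## 3. Arcs and diagrams

An *arc* is a nonempty connected shape with no repeated content. It has one cell of each content $p,\dots,q-1$, for some $p<q$. We call $p,q$ its *endpoints* and $[p,q]$ its *range*.

For $p<j<q$, put $\delta_\theta(j)=1$ if the cell of content $j-1$ is less than the cell of content $j$, and $\delta_\theta(j)=-1$ otherwise. Put $\delta_\theta(p)=\delta_\theta(q)=0$. Every choice of endpoints and interior signs gives exactly one arc. If all interior signs are $1$, then $\varphi_\theta(u)+(\operatorname{wt}u)_q$ is the statistic of [JM]: the maximal length of a weakly increasing subsequence of $u$ over $[p,q]$.

For $p\le i<j\le q$, the *segment* $\theta[i,j]$ consists of the cells of contents $i,\dots,j-1$. Its form $\alpha$ is $\lambda_i-\lambda_j$, and
$$\begin{aligned}\theta[i,j]\text{ is an ideal}&\iff\delta_\theta(i)\le0\le\delta_\theta(j),\\ \theta[i,j]\text{ is a filter}&\iff\delta_\theta(i)\ge0\ge\delta_\theta(j).\end{aligned}\tag{5}$$
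The components of any ideal or filter of $\theta$ are segments of the corresponding kind.

Let $\mu\in\mathbb R^n$, and call its level sets *blocks*. Join each pair $p<q$ of consecutive elements of a block by the arc with $\delta_\theta(j)=\operatorname{sign}(\mu_p-\mu_j)$. The resulting set of arcs $D(\mu)$ is a *diagram*. We may always take $\mu$ to have positive integer entries.

A permutation with maximal decreasing runs $B_1,\dots,B_r$ gives a diagram by setting $\mu=i$ on $B_i$. Every diagram arises this way. To see this, list its blocks by increasing $\mu$, and swap adjacent blocks whenever all elements of the later one are smaller than all elements of the earlier one. This process terminates and does not change the diagram. Writing each block in decreasing order then gives the required permutation.

This map from permutations is Reading's bijection onto noncrossing arc diagrams [Re, Theorem 3.1]. In particular there are $n!$ diagrams.

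Call $D\subseteq\Theta$ *orthogonal* if the following holds for all $\theta,\eta\in D$, possibly equal: whenever a nonempty filter $F$ of $\theta$ is a translate of an ideal $I$ of $\eta$, we have $F=\theta$ and $I=\eta$. The next lemma is a version of the correspondence between semibricks and arc diagrams [BCZ, Mi]. We give a direct proof.

**Lemma 3.1.** Every orthogonal set $D$ is a diagram.

*Proof.* Suppose $\theta\in D$ repeats a content. By convexity, $\{z\in\theta:z+(1,1)\in\theta\}$ is a nonempty proper ideal whose translate by $(1,1)$ is a filter. This is forbidden, so $D$ consists of arcs.

Let $\theta\ne\eta$ be arcs of $D$ whose ranges share at least two points. Say that a common point $j$ has *type $\theta$* if $\delta_\theta(j)\ge0\ge\delta_\eta(j)$, and define type $\eta$ symmetrically. Both ends of the common range have a type, and so does every point where the signs differ.

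If both types occurred, there would be consecutive typed points $i<j$, one of type $\theta$ and the other of type $\eta$. The segments $\theta[i,j]$ and $\eta[i,j]$ would be translates. By (5), one would be a filter and the other an ideal, contrary to orthogonality. So exactly one type occurs, and we say that $\theta$ is *above* $\eta$ if it is type $\theta$. In particular, no two arcs have the same left endpoint or the same right endpoint, since such a point would have both types.

Now choose $\mu_1,\mu_2,\dots$ in turn. The *height* of an arc with left endpoint $p$ is $\mu_p$. After step $j$ we require that, of any two arcs having a cell of content $j$, the one above has greater height.

At step $j$, consider the arcs with a cell of content $j-1$. Among them, a greater sign at $j$ implies a greater height, and at most one has sign $0$. If one does, let $\mu_j$ be its height. Otherwise choose a previously unused value $\mu_j$ below the heights of the arcs of sign $1$ and above those of sign $-1$. In both cases, $\delta_\theta(j)$ is the sign of the height of $\theta$ minus $\mu_j$. An arc starting at $j$ has height $\mu_j$ and sign $0$ there, so the requirement is preserved.

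The level sets of $\mu$ are the chains of points joined by arcs of $D$. Hence $D=D(\mu)$. ∎

For a diagram $D$, let $C_D$ be the monoid of those $\lambda\in\mathbb N^n$ that are constant on blocks and satisfy
$$\delta_\theta(j)(\lambda_p-\lambda_j)\ge0$$
for each $\theta\in D$ with range $[p,q]$ and each $p<j<q$. By (5), the conditions coming from one arc $\theta$ say exactly that $\alpha_\theta(\lambda)=0$ and $\alpha_F(\lambda)\le0$ for all filters $F$ of $\theta$.

Call $\lambda\in C_D$ *strict* if its entries are positive and all the displayed inequalities are strict. A positive integer vector $\mu$ with $D=D(\mu)$ is strict and takes distinct values on distinct blocks. Hence $C_D$ determines $D$. A strict vector satisfies every defining inequality with slack at least one, which gives:

(∗) If $\gamma\in\mathbb Z^n$ is constant on blocks, then $\gamma$ plus any sum of sufficiently many strict vectors lies in $C_D$. The number needed depends only on $\gamma$.

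We identify $\Lambda_D$ with the span of the monomials $t^\gamma$, where $\gamma\in\mathbb Z^n$ is constant on blocks. By (∗), $\Lambda_D=K[C_D][t^{-\nu}]$ for every strict $\nu$.

## 4. The simple modules

Fix a diagram $D=D(\mu)$, with $\mu$ a positive integer vector. Call $u\in M$ *$\theta$-neutral* if $\varphi_\theta(u)=\varepsilon_\theta(u)=0$, and *neutral* if this holds for all $\theta\in D$. By (3), multiplying on either side by a $\theta$-neutral element does not change $\varphi_\theta$ or $\varepsilon_\theta$.

The weights of neutral elements are exactly the elements of $C_D$. One inclusion follows from $\alpha_F\le\varphi_F\le\varphi_\theta$ for filters $F$. For the other, define
$$\pi_\lambda=\prod_{k\ge1}c_{\{j:\lambda_j\ge k\}}\qquad(\lambda\in\mathbb N^n).$$
This element has weight $\lambda$. If $\lambda\in C_D$, each factor has weight in $C_D$ and is neutral by Lemma 2.3.

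### Padding

Let $\theta\in D$ have endpoints $p<q$ in the block $B$, and put $U=\{j:\mu_j>\mu_p\}$. Define the columns
$$x_\theta=c_{U\cup\{b\in B:\,b\ge q\}},\qquad y_\theta=c_{U\cup\{b\in B:\,b\le p\}}.$$
Their weights satisfy the conditions of $C_D$ coming from every arc $\eta\ne\theta$ of $D$. By Lemma 2.3, both columns are $\eta$-neutral.

If $F=\theta[i,j]$ is a filter, then (5) gives
$$\alpha_F(x_\theta)=-1,\qquad \alpha_F(y_\theta)=\mathbf 1\{i=p\}-\mathbf 1\{j\ne q\}.$$
So Lemma 2.3 gives:

- $\varphi_\theta(x_\theta)=0$, $\varepsilon_\theta(x_\theta)=1$ and $R_\theta(x_\theta)=0$;
- $\varphi_\theta(y_\theta)=1$, $\varepsilon_\theta(y_\theta)=0$ and $L_\theta(y_\theta)=0$.

By (1) and (2), for every $w\in M$,
$$\varphi_\theta(x_\theta w)=\max(0,\varphi_\theta(w)-1),\qquad \varepsilon_\theta(wy_\theta)=\max(0,\varepsilon_\theta(w)-1).\tag{6}$$
In particular $\varphi_\theta(x_\theta y_\theta)=0$, while $\varphi_\theta(y_\theta x_\theta)=1$ by (3).

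For $m\in\mathbb N^D$, put $x^m=\prod_\theta x_\theta^{m_\theta}$ and $y^m=\prod_\theta y_\theta^{m_\theta}$, with the factors in a fixed order. Then for $m,m'\in\mathbb N^D$,
$$x^mwy^{m'}\text{ is neutral}\iff \alpha_D(w)=m-m'\ \text{ and }\ \varphi_D(w)\le m.\tag{7}$$
Indeed, the first condition says that $\alpha_D(x^mwy^{m'})=0$. When it holds, (6) gives $\varepsilon_\theta(x^mwy^{m'})=\max(0,\varphi_\theta(w)-m_\theta)$.

### An element of rank one

Define a linear map $\tau=\tau_D:A\to\Lambda_D$ by
$$\tau(u)=\begin{cases}t^{\operatorname{wt}u}&\text{if $u$ is neutral,}\\0&\text{otherwise.}\end{cases}$$
Let $N_D$ be the subalgebra spanned by the neutral elements. Then $\tau(N_D)=\tau(A)=K[C_D]$, and
$$\tau(hf)=\tau(fh)=\tau(h)\tau(f)\qquad(h\in N_D,\ f\in A).\tag{8}$$
Put
$$e=\pi_\mu\prod_{\theta\in D}(x_\theta y_\theta-y_\theta x_\theta).$$
It is homogeneous, and its weight $\nu$ is strict.

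For example, let $n=3$ and let $D$ be a single arc with range $[1,3]$. Depending on the sign at $2$, the commutator is $31-13$ or $3221-2132$.

**Proposition 4.1.** For all $f,g\in A$, we have $\tau(feg)=t^\nu\tau(f)\tau(g)$.

*Proof.* We may assume that $f=u$ and $g=v$ lie in $M$. Expand $e=\sum_{E\subseteq D}(-1)^{|E|}g_E$, where $g_E$ uses the factor $y_\theta x_\theta$ exactly when $\theta\in E$. Then $\alpha_D(g_E)=0$ and $\varphi_\theta(g_E)=\mathbf 1\{\theta\in E\}$.

Both sides vanish if $\alpha_D(uv)\ne0$, or if $\alpha_\theta(u)>0$ for some $\theta\in D$. Assume neither happens. If $\eta\in D$ and $\alpha_\eta(u)=0$, then (3) gives
$$\varphi_\eta(ug_Ev)=0\iff\varphi_\eta(u)=\varphi_\eta(v)=0\ \text{ and }\ \eta\notin E.\tag{9}$$
This proves the proposition when $\alpha_D(u)=0$.

Otherwise $\tau(u)=0$. Choose a longest arc $\theta\in D$ with $\alpha_\theta(u)<0$, and let $p,q$ be its endpoints. We show that adding $\theta$ to $E$, or removing it, affects none of the conditions $\varphi_\eta(ug_Ev)=0$ for $\eta\in D$. The terms of $\tau(uev)$ then cancel in pairs.

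First let $\xi$ be any arc whose range does not contain both $p$ and $q$. Deleting the letters outside that range does not change $\varphi_\xi$, and it makes the columns $x_\theta$ and $y_\theta$ nested. So replacing a factor $x_\theta y_\theta$ by $y_\theta x_\theta$ in any word does not change $\varphi_\xi$.

This observation handles each $\eta\ne\theta$ with $\alpha_\eta(u)<0$, because such an arc is no longer than $\theta$ and has a different left endpoint. Statement (9) handles each $\eta$ with $\alpha_\eta(u)=0$.

For $\eta=\theta$, write $ug_Ev=awb$ with $w\in\{x_\theta y_\theta,y_\theta x_\theta\}$, and expand $\varphi_\theta(awb)$ by applying (1) twice. All terms but one involve $w$ only through its weight and its values on proper segments of $\theta$. These terms do not depend on the choice of $w$, by the observation. The remaining term is $\alpha_\theta(u)+\varphi_\theta(w)$, which is at most $0$ for both choices. ∎

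For a maximal ideal $\mathfrak m$ of $\Lambda_D$, let $\tau_{\mathfrak m}:A\to\Lambda_D/\mathfrak m$ be the reduction of $\tau$. Define
$$P_D=\{f:\tau(AfA)=0\},\qquad W(D,\mathfrak m)=A/\{f:\tau_{\mathfrak m}(fA)=0\}.$$

**Proposition 4.2.** The ideal $P_D$ is graded and prime, and it is the intersection of the annihilators of the modules $W(D,\mathfrak m)$ over all $\mathfrak m$. Each $W(D,\mathfrak m)$ is simple, no letter acts on it as zero, and its isomorphism class determines $(D,\mathfrak m)$.

*Proof.* The map $\tau$ respects weights, so $P_D$ is graded. It is proper because $\tau(1)=1$. If $\tau(afb)\ne0$ and $\tau(a'gb')\ne0$, then $\tau(afb\,e\,a'gb')\ne0$. Hence $P_D$ is prime.

The annihilator of $W=W(D,\mathfrak m)$ is $\{f:\tau_{\mathfrak m}(AfA)=0\}$. The maximal ideals of $\Lambda_D$ have zero intersection, so these annihilators have intersection $P_D$. No letter acts as zero, because $\pi_\mu$ contains every letter and $\tau_{\mathfrak m}(\pi_\mu)\ne0$.

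By the Nullstellensatz, $\Lambda_D/\mathfrak m$ is a finite extension of $K$. Its subalgebra $\tau_{\mathfrak m}(N_D)$ is therefore a field. That field contains the image of $t^{-\nu}$, so it is all of $\Lambda_D/\mathfrak m$.

Suppose $f$ has nonzero class in $W$. Choose $g$ with $\tau_{\mathfrak m}(fg)\ne0$, and then $h\in N_D$ with $t^\nu\tau_{\mathfrak m}(fg)\tau_{\mathfrak m}(h)=1$. Then $\tau_{\mathfrak m}(fgeha)=\tau_{\mathfrak m}(a)$ for all $a\in A$. So $fgeh$ and $1$ have the same class, and $W$ is simple.

By Proposition 4.1 and (8), $We$ is the image of $N_D$ in $W$. It is a copy of $\Lambda_D/\mathfrak m$ on which $\pi_\lambda$ acts as $t^\lambda$, for $\lambda\in C_D$.

We claim that $\lambda\in\mathbb N^n$ lies in $C_D$ if and only if $\pi_\lambda$ maps some nonzero finite-dimensional subspace of $W$ bijectively onto itself. If $\lambda\in C_D$, take $We$. Conversely, given such a subspace, choose finitely many $b_i\in M$ such that the maps $\tau_{\mathfrak m}(\,\cdot\,b_i)$ separate its points. Let $f$ represent a nonzero vector in it. For each $k$, the class of $f\pi_\lambda^k$ is nonzero, so some $u\pi_\lambda^kb_i$ with $f_u\ne0$ is neutral. One pair $(u,b_i)$ occurs for infinitely many $k$. Hence $\operatorname{wt}(ub_i)+k\lambda\in C_D$ for infinitely many $k$, which forces $\lambda\in C_D$.

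Thus $W$ determines $C_D$, and hence $D$. The action on $We$ then determines $\mathfrak m\cap K[C_D]$, and hence $\mathfrak m$. ∎

## 5. A finite chain of ideals

Order $\Theta$ totally, so that shapes with fewer cells come first. Write $u\sim_\theta v$ if $\operatorname{wt}u=\operatorname{wt}v$ and $\varphi_\eta(u)=\varphi_\eta(v)$ for all $\eta<\theta$. By (1), this is a congruence on $M$. The vectors $L_\theta$ and $R_\theta$ are constant on its classes.

Now let $D$ be **any** subset of $\Theta$. The *$D$-profile* of $u$ is
$$(\operatorname{wt}u,\ L_D(u),\ \varphi_D(u),\ R_D(u)).$$
Let $Z_D$ be the space of those $f\in A$ whose coefficients sum to zero over the elements of each given $D$-profile. Write $D'<D$ if the largest element of the symmetric difference of $D'$ and $D$ lies in $D$. This is a total order on the subsets of $\Theta$. Put
$$A_D=\bigcap_{D'<D}Z_{D'},\qquad A_D^+=A_D\cap Z_D.$$
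These graded subspaces form a finite descending chain, in which $A_D^+$ is the term after $A_D$. It starts at $A_\varnothing=A$ and ends at $A_\Theta^+=0$, by Proposition 2.1.

**Lemma 5.1 (replacement).** Let $f\in A_D$. For each $\theta\in D$, let $\Phi_\theta,\Psi_\theta:M\to K$ be functions such that $\Psi_\theta$ depends only on the $\{\theta\}$-profile and $\Phi_\theta-\Psi_\theta$ is constant on $\sim_\theta$-classes. Then
$$\sum_uf_u\prod_{\theta\in D}\Phi_\theta(u)=\sum_uf_u\prod_{\theta\in D}\Psi_\theta(u).$$

*Proof.* The difference of the two products is
$$\sum_{\theta\in D}(\Phi_\theta-\Psi_\theta)\prod_{\eta\in D,\ \eta<\theta}\Phi_\eta\prod_{\eta\in D,\ \eta>\theta}\Psi_\eta.$$
The term indexed by $\theta$ depends only on the $D'$-profile, where
$$D'=\{\eta\in\Theta:\eta<\theta\}\cup\{\eta\in D:\eta>\theta\}.$$
Since $D'<D$, we have $f\in Z_{D'}$, so this term contributes zero. ∎

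### Symbols

Fix $D\subseteq\Theta$. A *symbol* is a tuple $s=(L,m,\lambda,R)$, where $L$ and $R$ are values of $L_D$ and $R_D$, $m\in\mathbb Z^D$ and $\lambda\in\mathbb N^n$. It has *weight* $\lambda$, *left threshold* $m$, and *right threshold* $m'=m-\alpha_D(\lambda)$.

Suppose $(L_D(u),\operatorname{wt}u,R_D(u))=(L,\lambda,R)$. We call $u$:

- a *lower witness* of $s$ if $\varphi_D(u)\le m$, or equivalently $\varepsilon_D(u)\le m'$;
- an *upper witness* of $s$ if $\varphi_\theta(u)>m_\theta$ for every $\theta\in D$.

For $f\in A_D$ define
$$\sigma(f)=\sum_s\Bigl(\ \sum_{u\text{ a lower witness of }s}f_u\Bigr)s.$$
The coefficients are cumulative sums of the sums that define $Z_D$. Hence the kernel of $\sigma$ is $A_D^+$.

Apply Lemma 5.1 to the component of $f$ of weight $\lambda$, replacing each factor $\mathbf 1\{\varphi_\theta\le m_\theta\}$ by $-\mathbf 1\{\varphi_\theta>m_\theta\}$ and keeping the conditions on $L_\theta$ and $R_\theta$. It shows that the coefficient of $s$ also equals $(-1)^{|D|}$ times the sum of $f_u$ over upper witnesses. So every symbol occurring in $\sigma(f)$ has both kinds of witness in the support of $f$. In particular, $\sigma(f)$ is a finite sum. Call a symbol *realized* if it occurs in $\sigma(f)$ for some $f\in A_D$.

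For symbols $s=(L,m,\lambda,R)$ and $\tilde s=(\tilde L,\tilde m,\tilde\lambda,\tilde R)$, and for $v\in M$, define
$$\begin{aligned}
s\tilde s&=(L,\ m,\ \lambda+\tilde\lambda,\ \tilde R)&&\text{if }\tilde m=m'\text{ and }R+\tilde L\le m',\\
s\cdot v&=(L,\ m,\ \lambda+\operatorname{wt}v,\ R*v)&&\text{if }\varphi_D(v)\le m'\text{ and }R+L_D(v)\le m',\\
v\cdot s&=(v*L,\ m+\alpha_D(v),\ \operatorname{wt}v+\lambda,\ R)&&\text{if }\varepsilon_D(v)\le m\text{ and }R_D(v)+L\le m.
\end{aligned}$$
Each product is zero when its condition fails, and all three are extended bilinearly. The first is associative: $s_1\cdots s_k$ is nonzero exactly when every $s_is_{i+1}$ is nonzero.

**Proposition 5.2.** Every $A_D$ is a two-sided ideal of $A$. For $f,g\in A_D$ and $v\in M$,
$$\sigma(fv)=\sigma(f)\cdot v,\qquad\sigma(vf)=v\cdot\sigma(f),\qquad\sigma(fg)=\sigma(f)\sigma(g).$$

*Proof.* By induction along the chain, assume that $A_D$ is an ideal. The first two formulas will show that $A_D^+=\ker\sigma$ is one too. We may take $f$ and $g$ homogeneous, with $f$ of weight $\lambda$.

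Put $k=m-\alpha_D(\lambda)$. By (4), the coefficient of $(L,m,\lambda+\operatorname{wt}v,R)$ in $\sigma(fv)$ is
$$\sum_uf_u\prod_{\theta\in D}\mathbf 1\{\varepsilon_\theta(u)\le k_\theta\}\,G_\theta(u),$$
where $G_\theta(u)$ is the indicator of the four conditions
$$\varphi_\theta(v)\le k_\theta,\qquad R_\theta(u)+L_\theta(v)\le k_\theta,\qquad R_\theta(uv)=R_\theta,\qquad L_\theta(uv)=L_\theta.$$
Here $L_\theta,R_\theta$ without arguments denote the components of $L,R$. The coefficient in $\sigma(f)\cdot v$ is the same sum with $G_\theta$ replaced by $H_\theta$, in which the last condition reads $L_\theta(u)=L_\theta$.

Both $G_\theta$ and $H_\theta$ are constant on $\sim_\theta$-classes, and $H_\theta$ depends only on the $\{\theta\}$-profile. By Lemma 2.2(b), they agree whenever $\varepsilon_\theta(u)>k_\theta$. Therefore
$$\mathbf 1\{\varepsilon_\theta\le k_\theta\}(G_\theta-H_\theta)=G_\theta-H_\theta,$$
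which is constant on $\sim_\theta$-classes. Lemma 5.1 now gives the first formula. The second follows in the same way, using Lemma 2.2(a) to replace $R_\theta(vu)$ by $R_\theta(u)$.

For the third, it suffices to prove $s\cdot g=s\,\sigma(g)$ for each realized $s=(L,m,\lambda,R)$. Let $u$ be a lower witness of $s$. The coefficient of $(L,m,\lambda+\operatorname{wt}g,\tilde R)$ in $s\cdot g$ is
$$\sum_vg_v\prod_{\theta\in D}\mathbf 1\bigl\{\varphi_\theta(v)\le m'_\theta,\ \ R_\theta(u)+L_\theta(v)\le m'_\theta,\ \ R_\theta(uv)=\tilde R_\theta\bigr\}.$$
Since $\varepsilon_D(u)\le m'$, Lemmas 2.2(a) and 5.1 let us replace $R_\theta(uv)$ by $R_\theta(v)$, exactly as above. The result is the coefficient in $s\,\sigma(g)$. ∎

**Proposition 5.3.** If $D$ is not a diagram, then $A_D^2\subseteq A_D^+$.

*Proof.* Suppose $s\tilde s\ne0$ for realized symbols $s,\tilde s$. By Proposition 5.2 and Lemma 3.1, it suffices to show that $D$ is orthogonal. Let $k$ be the right threshold of $s$, which is also the left threshold of $\tilde s$. Let a nonempty filter $F$ of $\theta\in D$ be a translate of an ideal $I$ of $\eta\in D$.

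If $F=\theta$ and $I\ne\eta$, then $\varepsilon_\theta=\varepsilon_I$ is an entry of $R_\eta$. It then has the same value on lower and upper witnesses of $s$, which is impossible. If $I=\eta$ and $F\ne\theta$, then $\varphi_\eta=\varphi_F$ is an entry of $L_\theta$, which is impossible for the same reason.

Suppose both are proper. Let $u,v$ be upper witnesses of $s,\tilde s$. By (2), and because $F$ and $I$ are the same shape,
$$\begin{aligned}
k_\theta+k_\eta&<\varepsilon_\theta(u)+\varphi_\eta(v)\\
&\le\varepsilon_{\theta\setminus F}(u)+\varepsilon_F(u)+\varphi_I(v)+\varphi_{\eta\setminus I}(v)\\
&=\bigl(\varepsilon_{\theta\setminus F}(u)+\varphi_F(v)\bigr)+\bigl(\varepsilon_I(u)+\varphi_{\eta\setminus I}(v)\bigr)\\
&\le k_\theta+k_\eta.
\end{aligned}$$
The last step uses $s\tilde s\ne0$. This contradiction leaves only $F=\theta$ and $I=\eta$. ∎

### The factors that belong to diagrams

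For the rest of this section $D$ is a diagram, and we use the notation of §4. For a symbol $s$ of weight $\lambda$, put $\tau(s)=t^\lambda$ if both thresholds are zero, and $\tau(s)=0$ otherwise. Then $\tau(f)=\tau(\sigma(f))$ for $f\in A_D$.

For $a,b\in M$, put $\langle a,s,b\rangle=\tau((a\cdot s)\cdot b)$, extended linearly in $s$. Proposition 5.2 gives
$$\tau(afb)=\langle a,\sigma(f),b\rangle\qquad(f\in A_D).\tag{10}$$
For each realized symbol $s$, with thresholds $m,m'$, fix a lower witness $u$. Its existence forces $m,m'\ge0$, so we can define
$$\ell_s=uy^{m'},\qquad r_s=x^mu.$$

**Lemma 5.4.** Let $s_1,\dots,s_k$ be realized symbols.

(a) We have $s_1s_2\ne0$ if and only if $r_{s_1}\ell_{s_2}$ is neutral.

(b) Suppose $s=s_1\cdots s_k$ is nonzero, of weight $\lambda$. Then $\langle a,s,b\rangle=t^{\operatorname{wt}a+\lambda+\operatorname{wt}b}$ if both $a\ell_{s_1}$ and $r_{s_k}b$ are neutral, and $\langle a,s,b\rangle=0$ otherwise.

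*Proof.* Let $s_i$ have thresholds $m_i,m_i'$ and chosen lower witness $u_i$.

(a) By (7), $x^{m_1}u_1u_2y^{m_2'}$ is neutral if and only if $m_1'=m_2$ and $\varphi_D(u_1u_2)\le m_1$. By (4), this is the condition $s_1s_2\ne0$.

(b) The value is nonzero exactly when $a\cdot s_1$ is nonzero with left threshold $0$ and $s_k\cdot b$ is nonzero with right threshold $0$. By (4), the first condition says that $\alpha_D(au_1)=-m_1'$ and $\varphi_D(au_1)\le0$. The second says that $\alpha_D(u_kb)=m_k$ and $\varphi_D(u_kb)\le m_k$. Apply (7) to each. ∎

**Proposition 5.5.** We have $A_D\,(A_D\cap P_D)\,A_D\subseteq A_D^+$.

*Proof.* Let $f\in A_D\cap P_D$ be homogeneous, and let $s,\tilde s$ be realized. Let $c$ be the sum of the coefficients of those symbols $s'$ in $\sigma(f)$ with $ss'\tilde s\ne0$. All these nonzero products equal one symbol, so $s\,\sigma(f)\,\tilde s$ vanishes if $c=0$.

By Lemma 5.4 and (10), $\tau(r_sf\ell_{\tilde s})$ is $c$ times a monomial. It is zero because $f\in P_D$. Thus $c=0$, and Proposition 5.2 finishes the proof. ∎

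Let $A_D^{>0}$ be the ideal spanned by the homogeneous elements of $A_D$ whose weight has all entries positive.

**Proposition 5.6.** Every $f\in A_D^{>0}$ has a power in $AeA+P_D$.

*Proof.* Let $d$ be the number of symbols occurring in $\sigma(f)$. If $d=0$, then $f\in P_D$ by (10), so assume $d\ge1$. A *cycle* is a sequence $s_1,\dots,s_h$ of these symbols with $s_is_{i+1}\ne0$ for all $i$ modulo $h$.

We claim that the total weight $\lambda$ of a cycle is strict. Its entries are positive. Also $\alpha_D(\lambda)=0$, since the thresholds return to their initial values. Let $I$ be a nonempty proper ideal of $\theta\in D$. Let $s_i$ have left threshold $m_i$ and an upper witness $u_i$. By (2),
$$m_{i,\theta}<\varphi_\theta(u_i)\le\alpha_I(u_i)+\varepsilon_I(u_i)+\varphi_{\theta\setminus I}(u_i).$$
Since $s_is_{i+1}\ne0$, we also have
$$\varepsilon_I(u_i)+\varphi_{\theta\setminus I}(u_{i+1})\le m_{i+1,\theta}.$$
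Summing around the cycle gives $\alpha_I(\lambda)>0$. If $\theta$ has range $[p,q]$, take $I=\theta[p,j]$ when $\delta_\theta(j)=1$, and $I=\theta[j,q]$ when $\delta_\theta(j)=-1$. This proves the claim.

Now $\sigma(f^k)=\sigma(f)^k$ is a linear combination of nonzero products $s=s_1\cdots s_k$. For such a product put
$$\gamma=\operatorname{wt}s-\operatorname{wt}\ell_{s_1}-\operatorname{wt}r_{s_k}-\nu.$$
If $s$ has thresholds $m,m'$, then $\alpha_D(\ell_{s_1})=m$ and $\alpha_D(r_{s_k})=-m'$. Hence $\alpha_D(\gamma)=0$, so $\gamma$ is constant on blocks.

While the sequence has more than $d$ terms, choose $i<j\le i+d$ with $s_i=s_j$, and delete the cycle $s_i,\dots,s_{j-1}$. The remaining product is still nonzero. This writes $\gamma$ as a sum of at least $(k-d)/d$ strict vectors and one block-constant vector from a finite set independent of $k$. By (∗), once $k$ is large enough, $\gamma\in C_D$ for every product $s$ that occurs.

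Lemma 5.4(b), Proposition 4.1 and (8) then give
$$\langle a,s,b\rangle=\tau(a\,\ell_{s_1}e\,\pi_\gamma\,r_{s_k}\,b)\qquad\text{for all }a,b\in M.$$
By (10), $f^k$ differs from an element of $AeA$ by an element of $P_D$. ∎

## 6. Proofs of the theorems

**Proof of Theorem A.** Let $Q=\bigcap_DP_D$, taken over all diagrams. By Proposition 4.2, each $P_D$ is an intersection of primitive ideals. So $A/P_D$ is semiprimitive and $J(A)\subseteq Q$.

For every subset $D\subseteq\Theta$, Propositions 5.3 and 5.5 give
$$(Q\cap A_D)^3\subseteq Q\cap A_D^+.$$
The chain runs from $A$ to $0$ in $l=2^{|\Theta|}$ steps, so $Q^{3^l}=0$. Hence $Q=J(A)$, and this ideal is nilpotent. The product of the finitely many primes $P_D$ is nilpotent too, so every prime ideal contains one of them. ∎

**Proof of Theorem B.** By Proposition 4.2, only completeness remains. Let $V$ be a simple right module on which no letter acts as zero. Its annihilator $P$ is prime.

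Choose $D\subseteq\Theta$ with $A_D\not\subseteq P$ and $A_D^+\subseteq P$. By Proposition 5.3, $D$ is a diagram. By Proposition 5.5, $A_D(P_DA_D)A_D\subseteq P$, so $P_D\subseteq P$.

The ideal $A_D^{>0}$ contains the product of $A_D$ and the $n$ ideals generated by the individual letters. None of these lies in $P$, so $A_D^{>0}\not\subseteq P$. If $e$ were in $P$, Proposition 5.6 would give a nonzero nil ideal in the primitive ring $A/P$. Therefore $Ve\ne0$.

Let $f\in A$ and $h\in N_D$. By Proposition 4.1 and (8), the following lie in $P_D$:

- $eh-he$;
- $eh$, whenever $\tau(h)=0$;
- $efe-eh$, whenever $\tau(h)=t^\nu\tau(f)$.

So $Ve$ is a module over $K[C_D]=\tau(N_D)$, and
$$vfe=v\cdot t^\nu\tau(f)\qquad(v\in Ve,\ f\in A).$$
For every nonzero $v\in Ve$, we get $Ve=vAe=v\cdot t^\nu K[C_D]$. Thus $Ve$ is a simple $K[C_D]$-module on which $t^\nu$ acts invertibly. Hence $Ve\cong\Lambda_D/\mathfrak m$ for some maximal ideal $\mathfrak m$.

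Fix a nonzero $v\in Ve$. Since $V$ is simple and $Ve\ne0$,
$$vf=0\iff vfAe=0\iff\tau_{\mathfrak m}(fA)=0.$$
So $V=vA\cong W(D,\mathfrak m)$. ∎

**Proof of Theorem C.** Agreement in weight and on all arcs is a congruence by (1), because the components of ideals and filters of arcs are arcs. This congruence preserves every $\tau_D$. So the stated condition gives $u-v\in\bigcap_DP_D=J(A)$.

Conversely, let $u-v\in J(A)$. The empty diagram gives $\operatorname{wt}u=\operatorname{wt}v$. Suppose $\varphi_\theta(u)<\varphi_\theta(v)$ for some arc $\theta$. The set $\{\theta\}$ is a diagram. Put $m=\varphi_\theta(u)$ and $m'=\varepsilon_\theta(u)$. By (7), $x^muy^{m'}$ is neutral and $x^mvy^{m'}$ is not. This contradicts $u-v\in P_{\{\theta\}}$. ∎

## 7. A shorter list of candidates for the minimal primes

**Proposition 7.1.** Every minimal prime equals $P_D$ for a diagram $D$ that is maximal under inclusion and has all blocks of size at most two.

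*Proof.* We give two operations $D\mapsto E$ on diagrams, each satisfying $P_E\subseteq P_D$.

First, let $D\subsetneq E$, and let $f\in P_E$ be homogeneous of weight $\lambda$. If $\alpha_D(\lambda)\ne0$, then $\tau_D(f)=0$. Otherwise choose $m,m'\in\mathbb N^E$ with $m-m'=\alpha_E(\lambda)$, both zero on $D$ and large on $E\setminus D$. By (7) for $E$, $\tau_E(x^mfy^{m'})$ is a monomial times $\tau_D(f)$. So $\tau_D$ vanishes on the ideal $P_E$, and $P_E\subseteq P_D$.

Second, let $p<j<q$ be consecutive elements of a block of $D=D(\mu)$. Lowering $\mu_j$ slightly gives a diagram $E$ in which the two arcs at $j$ are joined into one. They become an ideal and the complementary filter of the new arc. By (2), an element whose weight is constant on the blocks of $D$ is neutral for $D$ if and only if it is neutral for $E$. Since $P_E$ is graded, $P_E\subseteq P_D$.

The first operation increases the total number of cells. The second preserves it and decreases the number of arcs. So repeated application ends at a diagram of the stated kind. ∎

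For $n=3$ there are exactly two such diagrams, in agreement with the two minimal primes found in [KO1]. I do not determine whether, in every rank, each such diagram gives a minimal prime.
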